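# Droplet formation and a sharp law for the rotational inertia of a trapped Rydberg-dressed Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stable states of a harmonically trapped, quasi-two-dimensional Rydberg-dressed Bose-Einstein condensate are studied analytically in Gross-Pitaevskii theory. For a large, strongly interacting cloud it is proved that every such state, including the ground state, breaks into isolated droplets with an exponentially small density between them. The non-classical rotational inertia fraction is bounded above and below by expressions of the same form. At fixed trap frequency $\omega$ it falls as $\alpha^{-3/4}$, where $\alpha$ is the dressing strength. In a shallow trap it falls as $1/(\alpha\omega^2)$. The first law comes from the flow inside the droplets and the second from a superfluid rim. Neither periodicity nor a trial density is assumed.

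---

A supersolid combines a spontaneously modulated density with the phase coherence of a superfluid. Mean-field states of this kind go back to Gross and to Pomeau and Rica [1]. Leggett [2] proposed to detect their superfluidity through the non-classical rotational inertia fraction (NCRIF) $f=(I_0-I)/I_0$, where $I$ is the moment of inertia and $I_0$ its rigid value.

Rydberg dressing supplies a suitable interaction in a Bose-Einstein condensate (BEC) [3,4]. Hsueh *et al.* [5] solved the trapped Gross-Pitaevskii (GP) equation numerically (see also Ref. [6]). With increasing coupling they found rings and then a hexagonal array of droplets, whose appearance came with a steep fall of $f$. Work on dipolar gases later showed that the rotational response is affected by the superfluidity of each droplet [7] and by a dilute halo [8].

Rigorous results are scarcer. Aftalion, Blanc, and Jerrard [9] treated a step potential in a container, for which strong coupling leads to a sphere-packing problem. They obtained an exponentially small lower bound on $f$ and estimated the single-droplet contribution from the limiting profile. Lewin and Nam [10] covered the van der Waals potential. They proved that infinite ground states are nonconstant at high density and approach a classical mean-field limit. To our knowledge, neither the formation of isolated droplets nor the rate at which $f$ falls has been established for the Rydberg-dressed interaction.

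In this Letter both are proved. For every stable state of a large, dense cloud it will be shown that

$$
f\asymp \omega^{1/2}\alpha^{-3/4}+\frac{1}{\alpha\omega^2}\,e^{-\vartheta(\alpha\omega^6)^{1/8}},\qquad \vartheta\asymp1. \tag{1}
$$

Here $a\asymp b$ means $cb\le a\le Cb$. Throughout, $c$ and $C$ are positive constants that may change from line to line but do not depend on the parameters or on the state. The main new step is a continuation of the mean-field potential to complex coordinates, which excludes superfluid channels between the droplets.

We use the blockade radius $R_c$ as the unit of length and $m_aR_c^2/\hbar$ as the unit of time, with $m_a$ the atomic mass. As in Ref. [5], the contact interaction is set to zero and $\alpha=m_aN\tilde C_6/(\hbar^2R_c^4)$ for $N$ atoms with dressed coefficient $\tilde C_6$. With the axial motion frozen, the energy of the planar wave function $u$ is

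$$
E[u]=\frac12\int\left(|\nabla u|^2+\omega^2|x|^2\rho\right)dx+\frac12\langle\rho,\rho\rangle. \tag{2}
$$

Here $\rho=|u|^2$, $\int\rho=\alpha$, and $\langle\rho_1,\rho_2\rangle=\int\rho_1\,(w*\rho_2)$. The interaction $w$ may be any even $C^2$ function with

$$
|\partial^\beta(w-W)|\le\varepsilon W\quad(|\beta|\le2),\qquad W(x)=\frac1{1+|x|^6}, \tag{3}
$$

where $\varepsilon\le1/2$. This includes $W$ itself. It also includes the quasi-two-dimensional kernel of Ref. [5], which is the average of $[1+(|x|^2+z^2)^3]^{-1}$ over a Gaussian in $z$ of variance $1/(\lambda\omega)$, with $\lambda$ the trap aspect ratio. Indeed, the $z^2$ derivative of this function and its first two $x$ derivatives are $O(W)$, so $\varepsilon=O(1/\lambda\omega)$.

A *state* is a positive finite-energy solution of the GP equation

$$
-\tfrac12\nabla^2u+\Phi u=0,\qquad \Phi=w*\rho-m,\qquad m(x)=\mu-\tfrac12\omega^2|x|^2. \tag{4}
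$$

Inserting $u\sqrt{1+tg}$ into Eq. (2) gives the second variation. We call the state *stable* if

$$
Q[g]\equiv\frac14\int\rho|\nabla g|^2+\langle g\rho,g\rho\rangle\ge0 \tag{5}
$$

for all real, compactly supported Lipschitz $g$ with $\int g\rho=0$. Ground states, which exist by compactness and can be taken positive, are stable. So are all positive local minimizers. We work in the regime

$$
\alpha\omega^2\ge C_0,\qquad \alpha/\omega^2\ge C_0,\qquad \varepsilon\le1/C_0, \tag{6}
$$

with $C_0$ a sufficiently large absolute constant.

The useful scales are the cloud radius $R$, the trap force $F$ at the edge, and a local energy $M(x)$:

$$
R=\sqrt{2\mu}/\omega,\qquad F=\omega^2R,\qquad M=1+F+|m|. \tag{7}
$$

The structure of the density is as follows.

**Theorem 1.** *In the regime (6), every stable state satisfies*

$$
\mu\asymp\omega\sqrt\alpha,\qquad R\asymp(\alpha/\omega^2)^{1/4},\qquad F\asymp(\alpha\omega^6)^{1/4}. \tag{8}
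$$

*There are $\asymp R^2$ sets $D_j$ (the droplets), of diameter at most $1$ and mutual distance at least $c$, and points $x_j$, such that*

$$
\rho\le Ce^{-c\sqrt M}\ \text{ outside }\bigcup_jD_j,\qquad \int_{D_j}|x-x_j|^2\rho\le C\sqrt{M(x_j)}. \tag{9}
$$

*Every point $x$ with $m(x)\ge C(1+F)$ lies within distance $C$ of a droplet of mass $\asymp M(x)$, whose rms radius is therefore $O(M(x)^{-1/4})$.*

The proof has six steps. We write $\rho(B)$ for the mass in $B$, and $B(x,r)$ for a disc.

**(i)** We begin with a priori bounds. Multiplying Eq. (4) by $u$ gives

$$
\mu\alpha=\tfrac12\int|\nabla u|^2+\tfrac12\omega^2I_0+\langle\rho,\rho\rangle,\qquad I_0=\int|x|^2\rho .
$$

Thus $\mu>0$ and $I_0\le\alpha R^2$, so at least half of the mass lies in $|x|\le\sqrt2R$. Cover this disc by $C(1+R^2)$ sets of unit diameter. The Cauchy-Schwarz inequality gives $\langle\rho,\rho\rangle\ge c\alpha^2/(1+R^2)$, and hence $\alpha\le C\mu(1+R^2)$.

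Since $\mu=\omega^2R^2/2$, the second condition in (6) makes $R$ large, and the first then makes $\mu$ large. In particular, $F=2\mu/R\ll\mu$. Treating $|x|\le R$ and $|x|\ge R$ separately, one finds

$$
F-|m|\le|\nabla m|\le M,\qquad \omega^2\le M/R,\qquad M(y)\le(1+|x-y|)^2M(x). \tag{10}
$$

For compactly supported Lipschitz $g$, multiplying Eq. (4) by $g^2u$ gives

$$
\frac12\int|\nabla(gu)|^2+\int\Phi g^2\rho=\frac12\int|\nabla g|^2\rho. \tag{11}
$$

Take $g=1$ on $B(x,1)$ and $g=0$ outside $B(x,2)$. Then $c\rho(B(x,1))^2\le CM(x)\rho(B(x,2))$. The finite number $K=\sup_x\rho(B(x,1))/M(x)$ therefore obeys $K^2\le CK$. Using Eq. (10) and summing over unit cells, we obtain

$$
\rho(B(x,1))\le CM(x),\qquad |\partial^\beta\Phi|\le CM\quad(|\beta|\le2). \tag{12}
$$

The same sum shows that the mass beyond a distance $L\ge1$ contributes at most $CM(x)L^{-2}$ to $w*\rho(x)$.

Equation (11) also shows that $-\frac12\nabla^2+\Phi\ge0$. Test this operator on a normalized even bump of radius $M(x)^{-1/4}$ centered at $x$. The kinetic term and the second-order Taylor remainder of $\Phi$ are both $O(\sqrt M)$. Hence

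$$
\Phi\ge-C\sqrt M,\qquad \int|\nabla u|^2=-2\int\Phi\rho\le C\alpha\sqrt\mu, \tag{13}
$$

where the last step uses $\int M\rho\le4\mu\alpha$.

It follows that $w*\rho\ge m/2$ wherever $m\ge C_1(1+F)$, for a large constant $C_1$. By the tail estimate, there is a constant $L_0\ge1$ such that

$$
\rho(B(x,L_0))\ge cM(x)\qquad\text{if } m(x)\ge C_1(1+F). \tag{14}
$$

We may assume $2C_1(1+F)\le\mu/2$. Integrating $w*\rho\ge m/2$ over $\{m\ge\mu/2\}$ gives $\alpha\ge c\mu R^2$. Thus $\alpha\asymp\mu R^2$, which is equivalent to Eq. (8). By Eq. (12), a central disc of radius $cR$ holds at most half of the mass if $c$ is small. Therefore

$$
I_0\asymp\mu R^4. \tag{15}
$$

On discs of radius $M^{-1/2}$, Harnack's inequality [11] for Eq. (4) holds with an absolute constant. Chaining $O(\sqrt M)$ such discs and using Eqs. (12) and (14), we get

$$
\rho\le e^{C\sqrt M}\ \text{ everywhere},\qquad \rho\ge e^{-C\sqrt M}\ \text{ if } m\ge C_1(1+F). \tag{16}
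$$

**(ii)** Next we pass to a local classical limit, in the spirit of Ref. [10]. Consider stable states with $R_n\to\infty$ and $\varepsilon_n\to0$, and points $y_n$ with $M_n=M(y_n)\to\infty$. By Eqs. (10) and (12) and the tail estimate, along a subsequence

$$
\frac{\rho_n(y_n+\cdot)}{M_n}\rightharpoonup\nu,\qquad \frac{m_n(y_n+\cdot)}{M_n}\to\ell,\qquad \frac{\Phi_n(y_n+\cdot)}{M_n}\to\phi=W*\nu-\ell .
$$

The first limit is a weak limit of measures and the others are locally uniform. By Eq. (10), $\ell$ is affine and $2|\ell(0)|+|\nabla\ell|\ge1$.

Equation (13) gives $\phi\ge0$. Dividing Eq. (11) by $M_n^2$ gives $\int\phi g^2d\nu\le0$, so $\phi=0$ on the support $S$ of $\nu$. If $\nu=0$, then $-\ell$ is nonnegative and affine, and so $\phi$ is a constant $\ge1/2$. In steps (iii) and (iv) we assume $\nu\ne0$.

Let $a_1,\dots,a_k\in S$ and $\sum t_i=0$. Take nonnegative bumps $g_i$ at $y_n+a_i$, and put $g=M_n\sum t_ig_i/\int g_i\rho_n$ in Eq. (5). After division by $M_n^2$, the gradient term vanishes as $n\to\infty$. Shrinking the bumps then gives $\sum t_it_jW(a_i-a_j)\ge0$.

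Write $d=\sqrt{1-W}$, so that $d(r)=r^3/\sqrt{1+r^6}$. For three points with mutual distances $r_{ij}$, the last inequality says that a quadratic form in $(t_1,t_2)$ is nonnegative. Its discriminant gives, with $d_{ij}=d(r_{ij})$,

$$
|d_{13}^2+d_{23}^2-d_{12}^2|\le2d_{13}d_{23},\qquad\text{hence}\qquad |d_{13}-d_{23}|\le d_{12}. \tag{17}
$$

The use of this triangle inequality to prove discreteness is due to Carrillo, Figalli, and Patacchini [12]. We need a version that is uniform on an infinite support.

**(iii)** For $a\in S$ we have $0<\nu(B(a,1))\le2W*\nu(a)=2\ell(a)$. Let $p$ be a point with $\ell(p)>0$ and $\ell(p)\ge|\nabla\ell|$. The mass beyond a distance $L$ from $p$ then contributes at most $C\ell(p)L^{-3}$ to $W*\nu(p)$. Since $W*\nu(p)\ge\ell(p)$, the set $S$ comes within an absolute distance $L_1$ of $p$.

Let $v$ be a unit vector with $v\cdot\nabla\ell=|\nabla\ell|$. Given $a\in S$ and a unit vector $e$ with $e\cdot\nabla\ell\ge0$, apply this observation to $p=a+v+(L_1+3)e$. It gives a point $a''\in S$ with

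$$
(a''-a)\cdot e\ge2,\qquad |a''-a|\le2L_1+4. \tag{18}
$$

Now suppose that $a$ and $a'=a+se$ belong to $S$, with $0<s\le1$. Exchanging them if necessary, we may assume $e\cdot\nabla\ell\ge0$. Then $|a''-a|^2-|a''-a'|^2\ge3s$. Both distances lie in $[1,2L_1+4]$, where $d'\ge c$. Equation (17) gives $cs\le d(s)\le s^3$.

Hence distinct points of $S$ are at least $\delta$ apart, for an absolute $\delta\in(0,1]$. We may write $\nu=\sum_jN_j\delta_{a_j}$, with $N_j\le\ell(a_j)$.

This bound on $N_j$ can be improved. Using $W(v)=1/2$ and $W(x+v)\le CW(x)$,

$$
\ell(a_j)\le W*\nu(a_j+v)\le\tfrac12\ell(a_j)+C[\ell(a_j)-N_j].
$$

Consequently,

$$
N_j\le(1-c)\,\ell(a_j). \tag{19}
$$

**(iv)** Discreteness of $S$ is not enough for our purpose. The potential $\phi$ might still vanish along an empty curve, which at finite $M$ could carry a superfluid channel. We now prove that *the whole zero set of $\phi$ is discrete*.

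Identify the plane with $\mathbb C$, and rotate it so that $\ell=\ell_0+b(z+\bar z)$ with $b\ge0$. Replacing $\bar z$ by an independent variable $\zeta$ gives

$$
\phi(z,\zeta)=\sum_j\frac{N_j}{1+p_j^3}-\ell(z,\zeta),\qquad p_j=(z-a_j)(\zeta-\bar a_j), \tag{20}
$$

with $\ell(z,\zeta)=\ell_0+b(z+\zeta)$. The $a_j$ are separated and $N_j\le C(1+|a_j|)$, so this function is meromorphic on $\mathbb C^2$. Its polar set $P$ does not meet the physical plane $\zeta=\bar z$.

Put $T=|z-\bar\zeta|$ and $\Lambda=|\ell(z,\zeta)|+bT$. We claim that there is a constant $T_0$ with the following property. If $T>T_0$ and $\phi=\partial_z\phi=\partial_\zeta\phi=0$ at a point outside $P$, then *both* $z$ and $\bar\zeta$ lie within $\delta/3$ of $S$.

Let $s_j\le t_j$ be the two distances $|z-a_j|$ and $|\bar\zeta-a_j|$. Then $T/2\le t_j\le s_j+T$, and $N_j\le\ell(a_j)\le\Lambda+2bs_j$. If $s_j\ge\delta/3$ and $T$ is large, then $|p_j|=s_jt_j\ge2$. The $j$th term of Eq. (20) and its first derivatives are then bounded by

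$$
CN_j(s_jt_j)^{-3}\le C\Lambda T^{-3}s_j^{-3}.
$$

By separation, all such terms together contribute $O(\Lambda T^{-3})$.

If neither $z$ nor $\bar\zeta$ is within $\delta/3$ of $S$, the three equations give $|\ell(z,\zeta)|+b=O(\Lambda T^{-3})$. Thus $\Lambda=O(\Lambda T^{-2})$, which is impossible for large $T$.

Suppose instead that $|\bar\zeta-a_k|<\delta/3$ while $z$ is at least $\delta/3$ from $S$. The opposite case is symmetric. With $p=p_k$ and $G(p)=N_k/(1+p^3)$, the three equations become

$$
\begin{aligned}
G(p)-\ell(z,\zeta)&=O(\Lambda T^{-3}),\\
G'(p)(\zeta-\bar a_k)-b&=O(\Lambda T^{-3}),\\
G'(p)(z-a_k)-b&=O(\Lambda T^{-3}).
\end{aligned}
$$

Subtracting the last two gives $G'(p)=O(\Lambda T^{-4})$, and then $b=O(\Lambda T^{-3})$. Since $|\ell(z,\zeta)-\ell(a_k)|\le b(T+1)$, it follows that

$$
\ell(a_k)=\Lambda[1+O(T^{-2})],\qquad G(p)=\ell(a_k)[1+O(T^{-2})].
$$

Equation (19) now gives $|1+p^3|\le1-c$ for large $T$, so $|p|\ge c$. But then

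$$
|G'(p)|=\frac{3|p|^2|G(p)|}{|1+p^3|}\ge c\Lambda .
$$

This contradicts $G'(p)=O(\Lambda T^{-4})$ and proves the claim. The claim also shows that $\phi\not\equiv0$.

We use the following standard facts [13]. The zeros of a nonzero meromorphic function on $\mathbb C^2$ form a locally finite union of closed irreducible complex curves. Each such curve is connected and noncompact, and the identity theorem and the maximum principle hold on it.

Suppose that the physical zeros of $\phi$ accumulate. They are minima, so the gradient vanishes at each of them. The analytic set $\{\phi=\partial_z\phi=\partial_\zeta\phi=0\}$ then has a nonisolated physical point and contains a piece of complex curve through it. Let $Z$ be the irreducible curve of zeros that contains this piece. The set $Z\cap P$ is discrete, and by the identity theorem the gradient vanishes on $Z\setminus P$.

By the claim and continuity, the part of $Z$ with $T>T_0$ lies in the closed sets

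$$
\{|z-a_j|\le\delta/3,\ |\bar\zeta-a_k|\le\delta/3\}.
$$

These sets are at least $\delta/3$ apart, and $T$ varies by less than $2$ on each. If $Z$ had a point with $T>T_0+2$, its intersection with one such set would be nonempty, compact, and open in $Z$. This is impossible, so $T\le T_0+2$ on all of $Z$.

Finally, $\mathrm{Re}(z\zeta)\ge|z|^2-T|z|$. The nonvanishing holomorphic function $e^{-z\zeta}$ therefore tends to zero at infinity on $Z$. Its modulus attains a maximum, so it is constant on $Z$, which is a contradiction. The zeros of $\phi$ are thus discrete.

**(v)** We return to finite parameters and construct the droplets. Set $q=\Phi/M$. By Eqs. (10) and (12), $|\nabla q|\le C$.

For each $\eta\in(0,1]$ there are $\kappa\in(0,1/8]$ and $M_*$ with the following property. If $R\ge M_*$ and $\varepsilon\le1/M_*$, every component of $\{q<\kappa\}$ that meets $\{M\ge M_*\}$ has diameter at most $\eta$.

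Otherwise, take counterexamples with $\kappa=1/n$ and $M_*=n$, and a point $y_n$ with $M(y_n)\ge n$ in each offending component. That component meets every circle about $y_n$ of radius less than $\eta/2$. The limit $\phi$ of step (ii) then has a zero on each corresponding circle about the origin, contrary to step (iv).

The constant $\eta$ will be fixed in step (vi). Call these small components $U_j$, and put $D_j=U_j\cap\{q<2\kappa/3\}$, discarding empty sets. Since $q=\kappa$ on $\partial U_j$, the $D_j$ are at least $c\kappa$ apart. On $U_j$ we have $-m\le\Phi\le M/8$, which implies $|x|\le\sqrt2R$ and $M\le3\mu$. Hence there are at most $C_\kappa R^2$ droplets.

Define the Lipschitz cutoff $\chi_j=\min\{1,(2-3q/\kappa)_+\}$ on $U_j$, and $\chi_j=0$ elsewhere. If $q(x)\ge\kappa/3$, then on a disc of radius $c\kappa$ about $x$,

$$
\nabla^2\rho=2|\nabla u|^2+4\Phi\rho\ge k^2\rho,\qquad k^2=c\kappa M(x).
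$$

The mean of $\rho$ over a circle of radius $r$ in this disc is at least $\rho(x)\mathcal I(kr)$. Here $\mathcal I(t)\ge ce^{t/2}$ is the modified Bessel function of order zero. Integrating over $r$ and using Eq. (12) gives

$$
\rho(x)\le C_\kappa e^{-c_\kappa\sqrt{M(x)}}. \tag{21}
$$

Where $M<M_*$, the same bound follows from Eq. (16), with a constant depending on $M_*$. Thus Eq. (21) holds wherever $\sum_j\chi_j<1$. This proves the first part of Eq. (9).

**(vi)** It remains to bound the droplet widths. We do so by testing stability against a displacement of one droplet combined with a transfer of mass between two atoms of the limiting measure.

First, there is an absolute $C_2$ with the following property. Suppose $R,\,M(y),\,1/\varepsilon\ge C_2$ and $q(y)\le1/4$. For any unit vector $e$ there is then a function $g_1$, admissible in Eq. (5), with

$$
\int|g_1|\rho\le C_2,\qquad \int|\nabla g_1|^2\rho\le1,\qquad e\cdot\nabla\big(w*(g_1\rho)\big)(y)=-1. \tag{22}
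$$

If not, take counterexamples with $C_2=n$ and $e_n\to e$, and pass to the limit of step (ii). Since $\phi(0)\le1/4$, we have $\nu\ne0$. Iterating Eq. (18) with $e$ or $-e$ shows that $e\cdot a$ is unbounded on $S$. Choose $a\in S$ with $e\cdot a\ne0$, and then $a'\in S$ far away, so that

$$
e\cdot\nabla W(-a)\ne e\cdot\nabla W(-a').
$$

Take fixed bumps of radius less than $\delta/2$ at $y_n+a$ and $y_n+a'$, each normalized to unit integral against $\rho_n$. A bounded multiple of their difference satisfies the last condition in Eq. (22), and its gradient integral is $O(1/M_n)$. This contradicts the choice of counterexamples for large $n$.

Now let $x_j$ be the center of mass of $\chi_j\rho$, and define

$$
\Sigma_j=\int(x-x_j)\otimes(x-x_j)\,\chi_j\rho .
$$

Let $\sigma\ge\frac12\mathrm{tr}\,\Sigma_j$ be its larger eigenvalue and $e$ a corresponding unit eigenvector. On $U_j$ we have $|x-x_j|\le\eta$. For small $\eta$ and $M_*\ge4C_2$, it follows that $q(x_j)\le1/4$ and $M(x_j)\ge C_2$. We can therefore take $g_1$ as above with $y=x_j$.

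Put $g_0=\chi_j\,e\cdot(x-x_j)$. Then

$$
\int g_0\rho=0,\qquad \int(x-x_j)g_0\rho=\sigma e,\qquad \int|x-x_j||g_0|\rho\le2\sigma .
$$

By Eqs. (12) and (21), $\int\rho|\nabla g_0|^2\le C_\kappa M(x_j)$. Taylor expansion of $w*(g_1\rho)$ about $x_j$ gives

$$
\langle g_0\rho,g_1\rho\rangle=-\sigma[1+O(\eta)].
$$

In $\langle g_0\rho,g_0\rho\rangle$ we may replace $w(x-y)$ by

$$
w(x-y)-w(x-x_j)-w(x_j-y)+w(0).
$$

The second derivatives of $W$ vanish to fourth order at the origin, so this expression is bounded by $C(\eta^4+\varepsilon)|x-x_j||y-x_j|$. Altogether, for $t\ge0$,

$$
0\le Q[g_0+tg_1]\le C_\kappa M(x_j)+C(\eta^4+\varepsilon)\sigma^2-2t\sigma(1-C\eta)+C_3t^2,
$$

where $C$ and $C_3$ do not depend on $\eta$ or $\kappa$.

Choose $t=\sigma/(2C_3)$. Fix $\eta$ and the upper bound on $\varepsilon$ so that $C\eta\le1/4$ and $C(\eta^4+\varepsilon)\le1/(4C_3)$. This fixes $\kappa$ and $M_*$, and then $C_0$. The inequality gives $\sigma^2\le4C_3C_\kappa M(x_j)$, that is,

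$$
\mathrm{tr}\,\Sigma_j\le C\sqrt{M(x_j)}. \tag{23}
$$

Together with Eq. (21), this proves the second part of Eq. (9).

The disc in Eq. (14) meets at most $C$ droplets and has mass $O(1)$ outside them. For large $m(x)$, one of these droplets must have mass $\asymp M(x)$. In particular, there are at least $cR^2$ droplets. This completes the proof of Theorem 1. ∎

We now turn to the rotational response. Under a slow rotation $\omega_0$, the state acquires a phase $\omega_0\theta$. The linear-response expression for the NCRIF is [2,9]

$$
f=\frac1{I_0}\inf_\theta\int\rho\,|\nabla\theta-x^\perp|^2dx, \tag{24}
$$

where $x^\perp=\mathbf e_z\times x$ and $\theta$ ranges over compactly supported Lipschitz functions. This is the quantity computed in Ref. [5], in the limit $\omega_0\to0$.

**Theorem 2.** *In the regime (6), every stable state satisfies*

$$
c\left[\frac1{R^2\sqrt\mu}+\frac{e^{-C\sqrt F}}{\mu^2}\right]\le f\le C\left[\frac1{R^2\sqrt\mu}+\frac{e^{-c\sqrt F}}{\mu^2}\right]. \tag{25}
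$$

By Eq. (8), this is the precise form of Eq. (1).

For the lower bound, let $J$ be a divergence-free current. Since $\int J\cdot\nabla\theta=0$, the Cauchy-Schwarz inequality gives the usual dual estimate

$$
fI_0\ge\frac{\left(\int J\cdot x^\perp\right)^2}{\int|J|^2/\rho}. \tag{26}
$$

First take $J=\mathbf e_z\times\nabla\rho$, which circulates along the density contours. Then $\int J\cdot x^\perp=-2\alpha$ and $\int|J|^2/\rho=4\int|\nabla u|^2$. By Eq. (13),

$$
fI_0\ge\frac{\alpha^2}{\int|\nabla u|^2}\ge c\sqrt\mu\,R^2. \tag{27}
$$

Next take $J=x^\perp$ on the annulus $C_1(1+F)\le m\le2C_1(1+F)$, and $J=0$ elsewhere. This annulus has area at least $c/\omega^2$, and $|x|^2\ge R^2/2$ on it. By Eq. (16), $\rho\ge ce^{-C\sqrt F}$ there. Harnack's inequality was used for a similar purpose in Ref. [9]. Hence

$$
fI_0\ge c\,\frac{R^2}{\omega^2}\,e^{-C\sqrt F}=c\,\frac{R^4}{2\mu}\,e^{-C\sqrt F}. \tag{28}
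$$

Averaging Eqs. (27) and (28) and using Eq. (15) gives the lower bound in Eq. (25).

For the upper bound, we give each droplet the rigid-body velocity of its center, as suggested in Ref. [9]:

$$
\theta(x)=\sum_j\chi_j(x)\,x_j^\perp\cdot(x-x_j).
$$

Almost everywhere on $\{\chi_j=1\}$ we have $|\nabla\theta-x^\perp|=|x-x_j|$. Elsewhere, $|\nabla\theta-x^\perp|\le C(1+|x|)$ and Eq. (21) applies. Thus

$$
fI_0\le\sum_j\mathrm{tr}\,\Sigma_j+C\int(1+|x|^2)\,e^{-c\sqrt M}dx. \tag{29}
$$

By Eq. (23) and step (v), the sum is at most $C\sqrt\mu R^2$. In the integral, use $m$ as the radial variable, so that

$$
dx=\frac{2\pi}{\omega^2}\,dm,\qquad 1+|x|^2\le2R^2(1+|m|),\qquad \sqrt M\ge\tfrac12\big(\sqrt F+\sqrt{|m|}\big).
$$

The integral is then at most $C(R^2/\omega^2)e^{-c\sqrt F}$. Division by $I_0\asymp\mu R^4$ completes the proof. ∎

The two terms in Eq. (25) dominate in different limits. If $\alpha$ is increased at fixed $\omega$, as in the simulations of Ref. [5], the second term becomes negligible and

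$$
f\asymp\omega^{1/2}\alpha^{-3/4}\qquad(\alpha\to\infty). \tag{30}
$$

Each droplet follows the rotation with its center but does not spin about it. In a shallow trap the edge of the cloud contains a wide, weakly interacting rim, and

$$
f\asymp\frac1{\alpha\omega^2}\qquad(\alpha\omega^6\le1). \tag{31}
$$

This range includes the thermodynamic limit $\omega\to0$ at fixed large $\alpha\omega^2$. The crossover between the two mechanisms occurs at $\sqrt F\asymp\ln\mu$.

In both limits $f$ is far larger than the density between the central droplets, which is $O(e^{-c\sqrt\mu})$. The NCRIF of a dense trapped cloud is therefore not a measure of tunneling through its bulk. Moreover, a rotationally symmetric density has $f=1$, as $J=\rho x^\perp$ in Eq. (26) shows. Theorem 2 thus implies that, for large $C_0$, no concentric-ring state is stable in the regime (6).

Radial symmetry of $w$ was never used, so both theorems persist under any weak anisotropy that obeys Eq. (3). They do have limitations. The constants come partly from compactness arguments and do not locate the numerical onset $\alpha\approx2300$ of Ref. [5]. The axial motion is frozen, so bilayers are not covered. We also do not prove that the droplets form a hexagonal lattice. The recently reported universal optimality of that lattice [14] does not apply here, because $W$ is not completely monotone in $|x|^2$. Our estimates hold whatever stable arrangement the droplets adopt.

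In summary, every stable state of a large, dense, quasi-two-dimensional Rydberg-dressed BEC has been shown, within GP theory, to consist of isolated droplets with an exponentially small density between them. The accompanying fall of the NCRIF obeys the two-sided law (25). It is of order $\alpha^{-3/4}$ in a fixed trap and of order $1/(\alpha\omega^2)$ in a shallow one.

---

[1] E. P. Gross, Phys. Rev. **106**, 161 (1957); Y. Pomeau and S. Rica, Phys. Rev. Lett. **72**, 2426 (1994).

[2] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[3] N. Henkel, R. Nath, and T. Pohl, Phys. Rev. Lett. **104**, 195302 (2010).

[4] F. Cinti *et al.*, Phys. Rev. Lett. **105**, 135301 (2010).

[5] C.-H. Hsueh, T.-C. Lin, T.-L. Horng, and W. C. Wu, arXiv:1109.5480.

[6] N. Henkel, F. Cinti, P. Jain, G. Pupillo, and T. Pohl, Phys. Rev. Lett. **108**, 265301 (2012).

[7] S. M. Roccuzzo, A. Gallemí, A. Recati, and S. Stringari, Phys. Rev. Lett. **124**, 045702 (2020).

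[8] M. A. Norcia *et al.*, arXiv:2111.07768.

[9] A. Aftalion, X. Blanc, and R. L. Jerrard, Phys. Rev. Lett. **99**, 135301 (2007); Nonlinearity **22**, 1589 (2009).

[10] M. Lewin and P. T. Nam, arXiv:2310.03495.

[11] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, Berlin, 2001), Theorem 8.20. We use it in the following form: a positive solution of $\nabla^2u=Vu$ on $B(x,4r)$ with $r^2|V|\le C$ satisfies $\sup_{B(x,r)}u\le C'\inf_{B(x,r)}u$, where $C'$ depends only on $C$.

[12] J. A. Carrillo, A. Figalli, and F. S. Patacchini, arXiv:1607.08660.

[13] E. M. Chirka, *Complex Analytic Sets* (Kluwer, Dordrecht, 1989), Chap. 1.

[14] OpenAI, *Universal optimality of the triangular lattice*, preprint (2026), github.com/openai/math.
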